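\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Three-spheres and cohomological rigidity]{Products of three-spheres and cohomological rigidity of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S12; Secondary 57R19}
\keywords{Bott tower, quasitoric manifold, twist number, cohomological complexity, cohomological rigidity}

\begin{abstract}
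Choi and Suh proved that one-twist Bott manifolds, and the quasitoric manifolds with the same cohomology, are classified by their integral cohomology rings. We give a short proof which works on the product of three-spheres lying over a Bott manifold. Apart from permutations and conjugations of coordinates, all the diffeomorphisms come from one $SU(2)$-valued formula. The same argument proves the theorem of Choi, Hwang and Jang that every cohomology ring isomorphism between Bott manifolds is induced by a diffeomorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of closed manifolds is \emph{cohomologically rigid} if the integral cohomology ring distinguishes its members up to homeomorphism. Toric manifolds, and the quasitoric manifolds of Davis and Januszkiewicz \cite{DJ}, are now known not to form such families \cite{FGIL}. This paper concerns a subfamily which is rigid.

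A \emph{Bott tower} \cite{GK} is a sequence of $\CP^1$-bundles
$$
B_n\longrightarrow B_{n-1}\longrightarrow\cdots\longrightarrow B_0=\{\text{a point}\},
\qquad B_j=P(\underline{\C}\oplus\gamma^{\alpha_j}),
$$
where $\gamma^{\alpha_j}$ is the line bundle over $B_{j-1}$ with first Chern class $\alpha_j$. Its top stage is a \emph{Bott manifold}, and its \emph{twist number} counts the bundles in the sequence which are nontrivial.

Masuda and Panov \cite{MP} proved rigidity for the untwisted case $(\CP^1)^n$. Choi and Suh \cite{CS} then classified one-twist Bott manifolds, and deduced rigidity for quasitoric manifolds whose cohomology is a Bott quadratic algebra of complexity one. These two results are Theorems~5.1 and~5.3 of \cite{CS}; all numbers refer to the arXiv version of December 2009. Their proof uses two classification results for sums of line bundles, a determinant argument comparing twist number with complexity, and theorems of \cite{MP} on polytopes and principal minors.

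Ishida \cite{I1} later gave a uniform treatment of the sums of line bundles. Finally, Choi, Hwang and Jang \cite{CHJ} proved that every cohomology ring isomorphism between Bott manifolds is induced by a diffeomorphism. They rely on \cite{I1}, on the classification of $\Q$-trivial Bott manifolds \cite{CM}, and on Ishida's case-by-case study of Hirzebruch surface bundles \cite{I2}.

We prove the two results of Choi and Suh as Theorems~\ref{thm:onetwist} and~\ref{thm:final}. A Bott manifold is the quotient of $(S^3)^n$ by a torus, and we change the weights of the action one sphere at a time, by the formula in Lemma~\ref{lem:matrix}. Theorem~\ref{thm:onetwist} needs only Section~\ref{sec:two}.

For Theorem~\ref{thm:final} we need two more facts. The first is Theorem~\ref{thm:moves}: any two lists of weights giving the same cohomology ring are connected by elementary moves. It is proved by an elimination procedure, and it yields both the theorem of \cite{CHJ} and the equality of twist number and complexity. The second is Theorem~\ref{thm:BQ}, which recognizes Bott manifolds among quasitoric manifolds. The only results on these manifolds that we quote are their standard descriptions as torus quotients and the formulas for their cohomology.

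Several ingredients come from earlier work. Proposition~\ref{prop:Ishida} and its proof are Ishida's \cite{I1}, in equivariant form. The computation in Lemma~\ref{lem:square} is familiar from \cite{CS,CM,CHJ}. Twisting, reordering, and matching two towers from the bottom up are used in \cite{Ch,CHJ}. The flip of Lemma~\ref{lem:flip} is a version of the explicit map in \cite[Section~3]{I2}. The cyclic minors in Section~\ref{sec:BQ} appear in \cite{MP,CS}, and the algebra in Section~\ref{sec:onetwist} follows the outline of \cite{CS}.

The new steps are Lemma~\ref{lem:reduce} and the divisibility argument in Theorem~\ref{thm:moves}, which together remove the need for the classifications in \cite{CM} and \cite{I2}. In Theorem~\ref{thm:BQ}, a count of facets replaces the polytope theorem of \cite{MP}, and passing to a quotient ring replaces the inductions of \cite{CS}. Section~\ref{sec:local} comments on $\Z_{(2)}$-coefficients.

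\section{A sum of two characters over a product of spheres}\label{sec:two}

Let $L$ be a free abelian group of rank $n$, and let $T=\Hom(L,S^1)$ be the torus with character group $L$. For $u\in L$ let $\C_u$ be the corresponding representation, and let $S(u,v)$ be the unit sphere of $\C_u\oplus\C_v$. Maps between $T$-manifolds are always smooth and equivariant, and $\cong$ between them denotes an equivariant diffeomorphism.

Exchanging or conjugating coordinates gives $S(u,v)\cong S(v,u)\cong S(\pm u,\pm v)$. For all integers $a,b$ there is also a \emph{power map}
$$
S(u,v)\longrightarrow S(au,bv).
$$
It sends $(p,q)$ to the unit vector in the direction of $(p^{[a]},q^{[b]})$, where $p^{[a]}$ is $p^a$, $1$ or $\bar p^{\,-a}$ according as $a$ is positive, zero or negative.

\begin{lemma}\label{lem:matrix}
If a $T$-manifold $X$ admits a map to $S(u,v)$, then for every $w\in L$ we have, over $X$,
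$$
X\times S(w+u,\,w+v)\cong X\times S(w,\,w+u+v).
$$
\end{lemma}

\begin{proof}
Let $(f,g)$ be the map. On the second factor use
$$
(p,q)\longmapsto(\bar fp+\bar gq,\ -gp+fq).
$$
Its matrix lies in $SU(2)$, and the two entries have weights $w$ and $w+u+v$.
\end{proof}

\begin{definition}
A \emph{Bott system} in $L$ is a sequence of pairs $(x_j,\alpha_j)$, $j=1,\ldots,n$, such that $x_1,\ldots,x_n$ is a basis of $L$ and $\alpha_j\in L_{j-1}$. Here $L_j$ is the span of $x_1,\ldots,x_j$. We put
$$
X_j=\prod_{i\le j}S(x_i,\,x_i-\alpha_i),\qquad
H=\Sym(L)/\langle x_j(x_j-\alpha_j)\mid j=1,\ldots,n\rangle ,
$$
with $L$ in degree $2$, and we write $H_j$ for the subring generated by $L_j$.
\end{definition}

We recall the quotient construction of Bott towers; see \cite{CR} or \cite[Section~2]{I2}. The torus $T$ acts freely on $X_n$. The spaces $X_j/T$ form the Bott tower with classes $\alpha_j$, and every Bott tower arises in this way. The assignment $u\mapsto c_1((X_n\times\C_u)/T)$ identifies $H$ with $H^*(X_n/T)$. Consequently, if $X_n\cong X_n'$ for two systems in $L$, then the systems have the same ring $H$, and the induced diffeomorphism of Bott manifolds is the identity on $H$.

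The square-free monomials in the $x_j$ form a $\Z$-basis of $H$. Thus $H_j=H_{j-1}\oplus H_{j-1}x_j$, and an element of $H$ lies in $H_j$ as soon as a nonzero multiple does. The classes $z_j=2x_j-\alpha_j$ satisfy
\begin{equation}\label{eq:z}
z_j\equiv\alpha_j \bmod 2,\qquad z_j^2=\alpha_j^2 .
\end{equation}
The \emph{height} of $w\in L$ is the least $m$ with $w\in L_m$. If $w\neq0$, its \emph{leading coefficient} is the coefficient of $x_m$.

\begin{lemma}\label{lem:square}
Let $w\ne0$ have height $m$ and leading coefficient $c$. If $w^2\in H_{m-1}$, then $2w=cz_m$.
\end{lemma}

\begin{proof}
Write $w=cx_m+w_0$. Then $w^2=c(c\alpha_m+2w_0)x_m+w_0^2$, so $2w_0=-c\alpha_m$.
\end{proof}

\begin{proposition}[Ishida \cite{I1}]\label{prop:Ishida}
If $u,v\in L_j$ and $uv=0$ in $H$, then there is a map $X_j\to S(u,v)$.
\end{proposition}

\begin{proof}
If $u$ or $v$ is zero, take a constant map; this covers $j=0$. Otherwise, by the power maps, we may assume that $u$ and $v$ are primitive. Write $u=ax_j+u_0$ and $v=bx_j+v_0$ with $u_0,v_0\in L_{j-1}$. By induction on $j$ we may assume $(a,b)\ne(0,0)$. From
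$$
0=uv=(ab\alpha_j+av_0+bu_0)x_j+u_0v_0
$$
we get $u_0v_0=0$ and $bu+av=abz_j$. Since $u$ and $v$ are primitive, $a$ and $b$ divide each other. Changing the sign of $v$ if necessary, we have $a=b$, and so $u_0+v_0=-a\alpha_j$.

By induction $X_{j-1}$ maps to $S(u_0,v_0)$. Lemma~\ref{lem:matrix} with $w=ax_j$ gives
$$
X_{j-1}\times S(ax_j,\,a(x_j-\alpha_j))\cong X_{j-1}\times S(u,v),
$$
and a power map sends $X_j$ to the left hand side.
\end{proof}

\begin{corollary}\label{cor:twist}
Let $\beta\in L_{j-1}$ satisfy $\beta\equiv\alpha_j\bmod 2$ and $\beta^2=\alpha_j^2$. Replacing the pair $(x_j,\alpha_j)$ by $(x_j+\frac{\beta-\alpha_j}{2},\,\beta)$ changes $X_j$ only by an equivariant diffeomorphism over $X_{j-1}$. Hence it does not change $X_n$ up to $\cong$.
\end{corollary}

\begin{proof}
The classes $u=(\beta-\alpha_j)/2$ and $v=-(\beta+\alpha_j)/2$ lie in $L_{j-1}$, and $uv=0$. The new sphere is $S(x_j+u,\,x_j+v)$ and the old one is $S(x_j,\,x_j+u+v)$. Apply Proposition~\ref{prop:Ishida} and Lemma~\ref{lem:matrix}.
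\end{proof}

We call this replacement \emph{twisting $\alpha_j$ to $\beta$}. The other pairs, as elements of $L$, are left alone, and no $z_i$ or $L_i$ changes.

\section{Elementary moves and the twist number}\label{sec:moves}

Besides twisting, we use three moves on Bott systems. A \emph{sign change} replaces $(x_j,\alpha_j)$ by $(-x_j,-\alpha_j)$. A \emph{shift} moves the $j$-th pair to position $k+1$, and is allowed when $k<j$ and $\alpha_j\in L_k$. These two moves only conjugate coordinates or permute the factors of $X_n$. The last move is the following \emph{flip}.

\begin{lemma}\label{lem:flip}
Suppose that the pairs in positions $k+1$ and $k+2$ are $(y+\delta,2\delta)$ and $(x,y)$, with $\delta\in L_k$. Put $z=2x-y$. Replacing them by $(z+\delta,2\delta)$ and $(x,z)$ gives a Bott system, and does not change $X_n$ up to $\cong$.
\end{lemma}

\begin{proof}
Since $y+z=2x$, the group $L_{k+2}$ is unchanged, and we get a Bott system. The second sphere $S(x,x-y)$ maps to $S(2x,\,2x-2y)$. Over this sphere, Lemma~\ref{lem:matrix} with $w=\delta-z$ identifies $S(\delta+y,\,\delta-y)$ with $S(\delta-z,\,\delta+z)$. Up to signs and order of the weights, these are the old and the new first sphere. Finally $S(x,x-y)\cong S(x,y-x)=S(x,x-z)$.
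\end{proof}

\begin{lemma}\label{lem:reduce}
Let $k<\ell$ and $\alpha_\ell^2\in H_k$. After twisting pairs in positions greater than $k$, either $\alpha_\ell\in L_k$, or there is an $m$ with $k<m<\ell$ such that
$$
\alpha_m\in2L_k\quad\text{and}\quad 2\alpha_\ell=az_m\ \text{ with $a$ odd}.
$$
\end{lemma}

\begin{proof}
Twist each $\alpha_j$ with $j>k$ so that its height is as small as possible. Suppose that $\alpha_j^2\in H_k$, and that $\alpha_j$ has height $m>k$ and leading coefficient $a$. Then $2\alpha_j=az_m$ by Lemma~\ref{lem:square}. If $a$ were even, then by \eqref{eq:z} we could twist $\alpha_j$ to $\frac a2\alpha_m$, which has smaller height. So $a$ is odd.

If $\alpha_\ell\notin L_k$, apply this to $j=\ell$. As $a$ is odd, $z_m$ is divisible by $2$, and hence so is $\alpha_m$. Also $\alpha_m^2\in H_k$, because $a^2\alpha_m^2=4\alpha_\ell^2$. If $\alpha_m$ were not in $L_k$, the first paragraph with $j=m$ would make its leading coefficient odd. Hence $\alpha_m\in2L_k$.
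\end{proof}

\begin{theorem}\label{thm:moves}
If two Bott systems in $L$ define the same quotient $H$ of $\Sym(L)$, then moves applied to the two systems make them equal.
\end{theorem}

\begin{proof}
Suppose that the first $k<n$ pairs agree. We make the first $k+1$ pairs agree. Let $(x',\alpha')$ be the pair in position $k+1$ of the second system, and put $z'=2x'-\alpha'$. All other notation refers to the first system.

Let $\ell>k$ be the height of $x'$ and $\epsilon$ its leading coefficient. Since $z'^2=\alpha'^2\in H_k$, Lemma~\ref{lem:square} gives
$$
z'=\epsilon z_\ell .
$$
Thus $\alpha_\ell^2\in H_k$, and we may assume the conclusion of Lemma~\ref{lem:reduce}. Note that $x'$ is primitive in $L/L_k$.

\smallskip
\textbf{Case 1.} $\alpha_\ell\in L_k$.

Then $x'\equiv\epsilon x_\ell$ modulo $L_k$, so $\epsilon=\pm1$. After a sign change, $z'=z_\ell$. By \eqref{eq:z} we can twist $\alpha_\ell$ to $\alpha'$. The $\ell$-th pair becomes $(x',\alpha')$, and we shift it to position $k+1$.

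\smallskip
If Case 1 does not hold, write $\alpha_m=2\delta$ and $z_m=2y$. Shift the $m$-th pair to position $k+1$, and then the $\ell$-th pair to position $k+2$. These pairs are
$$
(y+\delta,\,2\delta),\quad (x,\,ay),\qquad\text{with $\delta\in L_k$ and $a$ odd}.
$$
Modulo $L_k$ we have $2x'\equiv\epsilon(2x-ay)$, and both $x'$ and $2x-ay$ are primitive. Hence $\epsilon=\pm2$, and
\begin{equation}\label{eq:descent}
z'=\pm2z_{k+2},\qquad z'^2=4a^2y^2=a^2z_{k+1}^2 .
\end{equation}

\smallskip
\textbf{Case 2.} $a=\pm1$ or $y^2=0$.

Twist $ay$ to $y$, and flip. The new $z_{k+1}$ is twice the old $z_{k+2}$, so it equals $\pm z'$. We are in Case 1 with $\ell=k+1$.

\smallskip
\textbf{Case 3.} $|a|\ge3$ and $y^2\ne0$.

Exchange the roles of the two systems and start again with the same $k$. By \eqref{eq:descent}, this divides the nonzero element $z'^2$ of the free abelian group $H$ by $a^2\ge9$. So Case 3 occurs only finitely many times.
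\end{proof}

\begin{corollary}[Choi--Hwang--Jang \cite{CHJ}]\label{cor:strong}
Every graded ring isomorphism $\psi\colon H^*(B')\to H^*(B)$ between Bott manifolds is induced by a diffeomorphism.
\end{corollary}

\begin{proof}
Identify $H^2(B')$ with $L=H^2(B)$ by $\psi$. The two towers give Bott systems in $L$ with the same ring. By Theorem~\ref{thm:moves} we have $X_n\cong X_n'$, and we pass to the quotients by $T$.
\end{proof}

The \emph{complexity} of $H$ is the least number of nonzero $\alpha_j$ in a Bott system defining $H$.

\begin{corollary}[Choi--Suh \cite{CS}]\label{cor:number}
The twist number of a Bott tower equals the complexity of the cohomology ring of its top stage.
\end{corollary}

\begin{proof}
The $j$-th stage is trivial if and only if $z_j\in2L$ and $z_j^2=0$. Indeed, under this condition we can twist $\alpha_j$ to $0$. Conversely, a trivialization gives a class of height $j$ with leading coefficient $\pm1$ and square zero, and Lemma~\ref{lem:square} applies.

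No move changes the number of such $j$. For a flip, note that $(2y,z)$ becomes $(2z,y)$, where $y$ and $z$ are primitive and $y^2=z^2$. By Theorem~\ref{thm:moves}, all systems defining $H$ have the same twist number $t$. Each has at least $t$ nonzero $\alpha_j$, and twisting leaves exactly $t$.
\end{proof}

\section{Quasitoric manifolds whose cohomology is a BQ-algebra}\label{sec:BQ}

Let $M$ be a $2n$-dimensional quasitoric manifold over a simple polytope $P$, and put $L=H^2(M)$ and $T=\Hom(L,S^1)$. Each facet $F$ determines a class $v_F\in L$ up to sign. We use the following standard facts; see \cite{DJ} and \cite[Section~7.3]{BP}.
\begin{enumerate}
\item[(Q1)] The ring $H^*(M)$ is torsion-free. It is the quotient of $\Sym(L)$ by the products $v_{F_1}\cdots v_{F_r}$ over sets of facets with empty intersection. The classes of the facets missing a given vertex form a basis of $L$.
\item[(Q2)] The even Betti numbers of $M$ form the $h$-vector of $P$. They therefore determine the number of faces of each dimension.
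\item[(Q3)] $M$ is homeomorphic to the quotient of the moment-angle manifold of $P$ by $T$, which acts on the coordinate of $F$ through $v_F$. If $P$ is a cube with opposite facets $F_i,G_i$, this quotient is $\bigl(\prod_iS(v_{F_i},v_{G_i})\bigr)/T$.
\end{enumerate}

\begin{definition}[\cite{MP,CS}]
A \emph{BQ-algebra} (Bott quadratic algebra) of rank $n$ over a ring $R$ is a graded $R$-algebra generated by elements $e_1,\ldots,e_n$ of degree $2$ with $e_1\cdots e_n\ne0$ and $e_j^2=f_je_j$, where $f_j$ is an $R$-linear combination of $e_1,\ldots,e_{j-1}$.
\end{definition}

If $H^*(M)$ is a BQ-algebra over $\Z$, then $H^*(M;\Q)$ is one over $\Q$. The weaker hypothesis is enough.

\begin{theorem}\label{thm:BQ}
If $A=H^*(M;\Q)$ is a BQ-algebra of rank $n$ over $\Q$, then $M$ is homeomorphic to a Bott manifold.
\end{theorem}

\begin{proof}
The ring $\Q[e_1,\ldots,e_n]/\langle e_j^2-f_je_j\rangle$ is a finite-dimensional complete intersection. Its socle is therefore spanned by $e_1\cdots e_n$, and every nonzero ideal contains this element. So this ring equals $A$. Hence $M$ has the Betti numbers of $(\CP^1)^n$, and the kernel $I$ of $\Sym(L\otimes\Q)\to A$ is generated by quadrics.

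\textbf{We first show that $P$ is a cube.}
By (Q2), $P$ has the face numbers of the $n$-cube. So it has $2n$ facets, $2^n$ vertices, and exactly $n$ pairs $\{F_i,G_i\}$ of disjoint facets, because the intersecting pairs correspond to the faces of codimension two. By (Q1), the $n$ products $v_{F_i}v_{G_i}$ generate $I$.

If two pairs shared a facet, $I$ would lie in an ideal generated by $n-1$ linear forms, and $A$ would be infinite-dimensional. Hence the pairs partition the facets. Each vertex lies on exactly one facet of each pair, and all $2^n$ choices occur since there are $2^n$ vertices. Thus $P$ is a cube.

\textbf{We now show that the weights form a Bott system.}
Put $u_i=v_{F_i}$ and $v_{G_i}=\sum_ja_{ij}u_j$. By (Q1), all principal minors of $(a_{ij})$ are $\pm1$, and we choose the signs so that $a_{ii}=1$. Draw an arrow $i\to j$ when $i\neq j$ and $a_{ij}\ne0$. If there is no directed cycle, we can renumber so that $a_{ij}=0$ for $j>i$. Then the pairs $(u_i,\,u_i-v_{G_i})$ form a Bott system, and (Q3) proves the theorem.

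Otherwise, let $1\to2\to\cdots\to r\to1$ be a shortest cycle, and put $h_i=a_{i,i+1}$ with indices modulo $r$. There are no other arrows among these vertices. The corresponding principal minor is $1-(-1)^rh_1\cdots h_r$, and it is not $1$. Hence $h_1\cdots h_r=(-1)^r2$. Consider
$$
\bar A=A/\langle u_j\mid j>r\rangle=\Q[u_1,\ldots,u_r]/\langle u_i(u_i+h_iu_{i+1})\mid i=1,\ldots,r\rangle .
$$
The first $e_j$ with nonzero image in $\bar A$ has square zero there. Write this image as $\sum b_iu_i$. Its square is a linear combination of the relations, and the coefficients of the $u_i^2$ show that
$$
\Bigl(\sum_ib_iu_i\Bigr)^2=\sum_ib_i^2\,u_i(u_i+h_iu_{i+1})
$$
as polynomials.

If $r=2$, then $h_1b_1^2-2b_1b_2+h_2b_2^2=0$. This form is definite since $h_1h_2=2$, so $b_1=b_2=0$, a contradiction. If $r\ge3$, then $2b_ib_{i+1}=h_ib_i^2$, so $b_i\ne0$ implies $b_{i+1}=h_ib_i/2\neq0$. Going around the cycle gives $h_1\cdots h_r=2^r$, again a contradiction.
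\end{proof}

\section{Classification of one-twist Bott manifolds}\label{sec:onetwist}

Let $n\ge2$ and $B=(\CP^1)^{n-1}$. For $\alpha\in H^2(B)$, let $M(\alpha)=P(\underline{\C}\oplus\gamma^\alpha)$. Its Bott system is
$$
(x_1,0),\ \ldots,\ (x_{n-1},0),\ (y_\alpha,\alpha),
$$
and we put $z_\alpha=2y_\alpha-\alpha$. Every one-twist Bott manifold has this form: twist the classes of the trivial stages to $0$, as in the proof of Corollary~\ref{cor:number}, and shift those stages to the front.

\begin{theorem}\label{thm:onetwist}
For $\alpha=\sum a_ix_i$ and $\beta=\sum b_ix_i$ in $H^2(B)$, the following conditions are equivalent.
\begin{enumerate}
\item There is a diffeomorphism between $M(\alpha)$ and $M(\beta)$.
\item There is a graded ring isomorphism $\psi\colon H^*(M(\alpha))\to H^*(M(\beta))$.
\item Some automorphism $\phi$ of $H^*(B)$ satisfies $\phi(\alpha)\equiv\beta\bmod2$ and $\phi(\alpha^2)=\beta^2$.
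\item Some permutation $\sigma$ of $\{1,\ldots,n-1\}$ satisfies $a_{\sigma(i)}\equiv b_i\bmod2$ for all $i$, and $|a_{\sigma(i)}a_{\sigma(j)}|=|b_ib_j|$ for all $i\ne j$.
\end{enumerate}
Furthermore, every $\psi$ as in \textup{(2)} preserves the total Pontrjagin class.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:square}, the classes of square zero in $H^2(B)$ are the multiples of the $x_i$. So the automorphisms of $H^*(B)$ are the signed permutations of the $x_i$, and each is induced by a diffeomorphism of $B$. The implication (1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3)
Suppose that $\beta^2\ne0$. Then $z_\beta^2\neq0$, so by Lemma~\ref{lem:square} all classes of square zero in $H^2(M(\beta))$ lie in $H^2(B)$. Hence $\psi$ permutes the $x_i$ up to sign, and restricts to an automorphism $\phi$ of $H^*(B)$. The class $\psi(z_\alpha)$ has height $n$ and leading coefficient $\pm2$, and its square lies in $H^*(B)$. By Lemma~\ref{lem:square} it equals $\pm z_\beta$, and \eqref{eq:z} gives (3). If $\alpha^2\ne0$, argue with $\psi^{-1}$.

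If $\alpha^2=\beta^2=0$, then $\alpha=ax_i$ and $\beta=bx_j$. Since $y_\alpha^2=ax_iy_\alpha$, the integer $a$ is even exactly when the square of every class in $H^2(M(\alpha))$ is divisible by $2$. Hence $a\equiv b\bmod2$, and any $\phi$ sending $x_i$ to $x_j$ will do. Observe that $\psi(\alpha^2)=\beta^2$ in all cases.

(3)$\Rightarrow$(1)
A diffeomorphism of $B$ inducing $\phi$ identifies $M(\alpha)$ with $M(\phi(\alpha))$. Now twist $\phi(\alpha)$ to $\beta$ by Corollary~\ref{cor:twist}.

(3)$\Leftrightarrow$(4)
We have $\alpha^2=2\sum_{i<j}a_ia_jx_ix_j$, and $\phi$ is a signed permutation, so (3) implies (4). Conversely, put $\phi(x_{\sigma(i)})=s_ix_i$, with the signs $s_i$ chosen so that $s_ia_{\sigma(i)}b_i\ge0$.

Finally, the tangent bundle of $M(\alpha)$ is the sum of the stably trivial pullback of $TB$ and the vertical line bundle, whose first Chern class is $\pm z_\alpha$. So $p(M(\alpha))=1+\alpha^2$, which $\psi$ sends to $1+\beta^2=p(M(\beta))$.
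\end{proof}

The quasitoric statement now follows, and it needs no bound on the complexity.

\begin{theorem}\label{thm:final}
Let $M$ and $N$ be quasitoric manifolds of dimension $2n$ with isomorphic integral cohomology rings. If this ring is a BQ-algebra of rank $n$ over $\Z$, then $M$ is homeomorphic to $N$. If its complexity is one, both are homeomorphic to a one-twist Bott manifold.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:BQ}, $M$ and $N$ are homeomorphic to Bott manifolds. These are diffeomorphic by Corollary~\ref{cor:strong}, and Corollary~\ref{cor:number} gives their twist number.
\end{proof}

\section{A remark on $\Z_{(2)}$-coefficients}\label{sec:local}

Since Theorem~\ref{thm:BQ} is proved over $\Q$, in Theorem~\ref{thm:final} it is enough to assume that $H^*(M;\Z_{(2)})$ is a BQ-algebra of rank $n$ over the localization $\Z_{(2)}$.

The isomorphism between the cohomology rings, however, must be integral. Take $n=3$, $\alpha=x_1+x_2$ and $\beta=3x_1+x_2$. The substitution
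$$
x_1\mapsto3x_1,\qquad x_2\mapsto x_2,\qquad y_\alpha\mapsto y_\beta
$$
is an isomorphism $H^*(M(\alpha);\Z_{(2)})\to H^*(M(\beta);\Z_{(2)})$. But condition (4) of Theorem~\ref{thm:onetwist} fails, so the integral cohomology rings differ and the manifolds are not homotopy equivalent. Thus the $\Z_{(2)}$-rigidity statements in Theorems~6.3 and~6.4 of the December 2009 version of \cite{CS} do not hold as written.

\end{document}
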